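# Spherical Lagrangians in ℂP³ and a sharp intersection bound from local systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konstantinov found a rank 2 local system over 𝔽₂ on the Chiang Lagrangian $L_\Delta\subset\mathbb{CP}^3$ that is unobstructed and has non-zero Floer cohomology. We determine exactly which Lagrangians in $\mathbb{CP}^3$ with finite fundamental group carry an 𝔽₂-local system with $m_0=0$ and non-zero Floer cohomology, and we show that any two of them intersect. Every Lagrangian in $\mathbb{CP}^3$ with finite non-cyclic fundamental group turns out to be diffeomorphic to $L_\Delta$. We also raise the lower bound on $\#(L_\Delta\cap\phi L_\Delta)$ from 2 to the optimal value 6. The same bound holds for every Lagrangian rational homology sphere with non-cyclic fundamental group in every closed monotone symplectic 6-manifold. It comes from an invariant of Floer complexes that can be non-trivial when their cohomology vanishes.

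## 1. Results

All Lagrangians are closed and connected. The Chiang Lagrangian $L_\Delta\subset\mathbb{CP}^3$ [C] is diffeomorphic to $S^3/(\mathbb Z/3\rtimes\mathbb Z/4)$. The main theorem of [K1] gives a rank 2 local system $W$ over $\mathbb F_2$ on $L_\Delta$ with $m_0(W)=0$ and $HF(W,W)\ne0$. It follows that $L_\Delta$ cannot be displaced from $\mathbb{RP}^3$. The proof is a computer-assisted calculation with the explicit holomorphic discs of this one embedding.

The strongest related results that I know are the following.

* **Topology.** A monotone Lagrangian in $\mathbb{CP}^3$ of minimal Maslov number 4 has fundamental group $\mathbb Z/2$ (Konstantinov–Smith [KS]). One of minimal Maslov number 2 is a spherical space form, one of two flat manifolds, or a principal circle bundle (Konstantinov's thesis [K2], quoted from memory and not used below). The spherical space forms compatible with Maslov number 2 are certain lens spaces and a two-parameter family of prism manifolds.
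* **Intersections.** Evans and Lekili [EL1] showed that $HF(L_\Delta,L_\Delta;\mathbb F_5)$ has dimension 2. So $L_\Delta$ meets a transverse Hamiltonian image of itself in at least 2 points. The system $W$ gives no better bound, since $\dim HF(W,W)=4$ and each point contributes four generators. For the three Platonic Lagrangians, Smith's computations [S1] give bounds of at most 4. All four of these manifolds have Morse number 6.

Our first theorem extends the theorem of [K1] to arbitrary embeddings, proves a converse, and excludes every prism manifold other than $L_\Delta$.

**Theorem A.** *Let $L\subset\mathbb{CP}^3$ be a Lagrangian with finite fundamental group. Exactly one of the following holds.*

* *(a) $L$ is diffeomorphic to $\mathbb{RP}^3$. In this case let $W$ be the trivial rank 1 local system over $\mathbb F_2$.*
* *(b) $L$ is diffeomorphic to $L_\Delta$. In this case let $W$ be the irreducible rank 2 local system over $\mathbb F_2$.*
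* *(c) $L$ is a lens space, $4$ divides $|\pi_1L|$, and $m_0(E)$ is invertible for every local system $E$ in characteristic 2.*

*In cases (a) and (b), $m_0(W)=0$, and $(L,W)$ is isomorphic to the standard $\mathbb{RP}^3$ in the Fukaya category over $\overline{\mathbb F}_2$. Hence any two Lagrangians $L_0,L_1$ of type (a) or (b) satisfy*
$$\dim HF\big((L_0,W_0),(L_1,W_1)\big)=4,$$
*and in particular they intersect.*

I do not decide whether case (c) occurs, and I do not claim uniqueness up to Hamiltonian isotopy.

**Theorem B.** *Let $(X,\omega)$ be a closed symplectic 6-manifold in which $[\omega]$ is a positive multiple of $c_1$. Let $L\subset X$ be a Lagrangian rational homology sphere. Let $\phi$ be a Hamiltonian diffeomorphism with $\phi L\pitchfork L$.*

1. *If $\pi_1L$ is not cyclic, then $\#(L\cap\phi L)\ge6$.*
2. *If $V$ is a non-trivial irreducible finite-dimensional representation of $\pi_1L$, over any field, with $H^1(L;V)\ne0$, then*
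$$\#(L\cap\phi L)\ \ge\ 4+2\left\lceil\frac{\dim H^1(L;V)}{\dim V}\right\rceil .$$

A spherical space form with non-cyclic fundamental group has Heegaard genus 2, so it has a Morse function with six critical points. Part 1 is therefore sharp for all such Lagrangians, including the Chiang and Platonic ones.

**Corollary C.** *Among Hamiltonian diffeomorphisms $\phi$ of $\mathbb{CP}^3$ giving transverse intersections,*
$$\min\#(L_\Delta\cap\phi L_\Delta)=6,\qquad \min\#(L_\Delta\cap\phi\,\mathbb{RP}^3)=2.$$

For $L_\Delta$, the bound 6 comes from comparing two *acyclic* Floer complexes, one over $\mathbb Q$ and one over $\mathbb F_3$. The tool is Theorem 3.1, which holds in every dimension. Torsion invariants of acyclic pearl complexes were studied by Charette [Ch]. The use of the disc count as a central element of the group ring goes back to Damian [D].

## 2. Floer-theoretic input

Let $X$ be closed, with $[\omega]=2\lambda c_1$ and $\lambda>0$. Let $L\subset X$ be an oriented spin Lagrangian with $\omega=\lambda\mu$ on $\pi_2(X,L)$. Every Lagrangian rational homology 3-sphere satisfies these conditions.

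Put $G=\pi_1L$. A *local system* over a commutative ring $R$ is an $RG$-module that is free of finite positive rank over $R$.

We use the following standard facts. See [BC] for the pearl complex, [K1, §2] for higher rank local systems, and [Z] and [KS, §3] for signs.

**(F1) The obstruction.** The signed count of Maslov 2 discs through a generic point, recorded by their boundary classes, is a central element $w=\sum n_gg\in\mathbb ZG$. The endomorphism $m_0(E)$ is the action of $w$ on $E$. Call a pair $(A,B)$ *admissible* if $w$ acts on both by the same scalar. An admissible pair has $\mathbb Z/2$-graded Floer cohomology $HF(A,B)$.

**(F2) The pearl complex.** Choose a Morse function with one minimum and one maximum. Then $HF(A,B)$ is computed by
$$C(A,B)=\bigoplus_{x\text{ critical}}\operatorname{Hom}(A_x,B_x),\qquad d=\partial_0+\partial_1+\cdots .$$
Write $C^i$ for the part of Morse index $i$. The map $\partial_j$ has degree $1-2j$, and $\partial_0$ is the twisted Morse differential.

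Each $\partial_j$ is a signed sum of maps $\alpha\mapsto P_{\gamma'}\alpha P_\gamma$, where $P$ is parallel transport and the loop $\gamma\cdot\gamma'$ bounds a disc of Maslov index $2j$. The paths and signs do not depend on $A$ and $B$. There is an associated spectral sequence from $H^*(L;\operatorname{Hom}(A,B))$ to $HF(A,B)$, whose differentials have degrees $-1,-3,\dots$.

**(F3) Products.** There are associative unital composition products. They are induced by chain maps that are natural in the local systems and have the cup product as leading term. The spectral sequence is multiplicative. The unit is represented by $\mathrm{id}\in C^0(A,A)$.

**(F4) The quantum action.** If $X=\mathbb{CP}^3$, the hyperplane class $h$ acts on $C(A,B)$ by a chain map $h_0+h_1+\cdots$. Here $h_0$ is cup product with $h|_L$, and $h_j$ has degree $2-2j$ and the same form as $\partial_j$.

The action on $HF(A,B)$ is invertible, because $h$ is invertible in quantum cohomology. The class $2c_1=8h$ acts as $2w$. This is the Auroux–Kontsevich–Seidel lemma [Sh, Lemma 2.7]. Its proof represents $2c_1$ by a Maslov cycle disjoint from $L$ and works for any coefficients and ranks. In particular:

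$$\text{if } \tfrac12\in R \text{ and } w \text{ acts as } 0 \text{ on } A \text{ and } B,\text{ then } HF(A,B)=0.\tag{1}$$

**(F5) The action filtration.** For a non-degenerate Hamiltonian $H$ and a generic almost complex structure, $HF(A,B)$ is also computed by
$$C(A,B;H)=\bigoplus_x\operatorname{Hom}(A_{x(0)},B_{x(1)}).$$
The sum runs over the Hamiltonian chords that are trivial in $\pi_1(X,L)$. We suppress the almost complex structure from the notation.

Choose conventions so that $d$ raises both the action and the index of capped chords. By monotonicity, the number
$$\mathfrak a(x)=\text{action}-\lambda\cdot\text{index}$$
does not depend on the capping. We regard the pearl complex as the case $H=0$, with $\mathfrak a(x)=-\lambda\operatorname{ind}(x)$.

Unroll the complex to a 2-periodic $\mathbb Z$-graded complex, and give the summand of $x$ in degree $j$ the action $\mathfrak a(x)+\lambda j$. The differential does not decrease action. So the cohomologies of the subcomplexes of action $\ge s$ form a persistence module in each degree.

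Continuation and PSS maps give $\epsilon$-interleavings between the persistence modules of $H$ and $H'$, where $\epsilon=\max|H-H'|$. This is the usual energy estimate (see [LZ]), which involves only the curves and not the coefficients.

We need one consequence of (F2).

**Lemma 2.1.** *Let $\rho$ be a rank 1 local system over a field $k$ of characteristic 2, and let $\varphi\in\operatorname{Hom}(G,\mathbb F_2)$. Let $B=k[\varepsilon]/(\varepsilon^2)$, with $g$ acting by $\rho(g)(1+\varepsilon\varphi(g))$. Suppose that $w$ acts on $B$ by a scalar in $k$.*

*Write the differential of $C(\rho,B)=C(\rho,\rho)\otimes k[\varepsilon]/(\varepsilon^2)$ as $d+\varepsilon d'$. Then $d'(1)\in C^1(\rho,\rho)$ is $d$-closed and represents $\varphi$ in Morse cohomology.*

*Proof.* The pair $(\rho,B)$ is admissible, so $dd'+d'd=0$. Since $d(1)=0$, we get $dd'(1)=0$. Only the Morse differential is non-zero on $C^0$. Hence $d'(1)$ represents the class of the extension $0\to\rho\to B\to\rho\to0$, which is $\varphi$. ∎

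## 3. Differences of ranks are invariant

For an admissible pair $P=(A,B)$ over a field, define
$$r(P;H)=\frac{\operatorname{rank}\big(d\colon C^{\rm even}(A,B;H)\to C^{\rm odd}(A,B;H)\big)}{\operatorname{rk}A\cdot\operatorname{rk}B}.$$
This number depends on $H$, but its variation is the same for all $P$.

**Theorem 3.1.** *Let $P$ and $P'$ be admissible pairs, over possibly different fields. Then $r(P;H)-r(P';H)$ is independent of $H$ and of the almost complex structure. It equals its value on the pearl complex.*

*Proof.* Put $q=\operatorname{rk}A\cdot\operatorname{rk}B$, and define $q'$ likewise. Let $N(H)$ be the number of chords in (F5), or of critical points if $H=0$. Let $N_0(H)$ be the number of even ones.

Filter $C=C(A,B;H)$ by the values of $\mathfrak a$, and write $\mathfrak a(v)$ for the filtration level of a vector $v$. Apply the normal form theorem for filtered linear maps [UZ] to $d\colon C\to\ker d$ in each parity. It gives a homogeneous basis
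$$u_i,\quad du_i,\quad z_l\qquad(dz_l=0)$$
of $C$ such that each filtration subspace is spanned by the basis vectors it contains.

Consider the barcodes in degrees 0 and 1. Each $u_i$ contributes a bar of length
$$\ell_i=\mathfrak a(du_i)-\mathfrak a(u_i)+\lambda\ge0.$$
Each $z_l$ contributes a half-infinite bar with endpoint $\mathfrak a(z_l)+\lambda|z_l|$, where $|z_l|\in\{0,1\}$. Define
$$\beta(P;H)=\frac1q\Big(\sum_i(-1)^{|u_i|}\ell_i-\sum_l(-1)^{|z_l|}\mathfrak a(z_l)\Big).$$

By the stability theorem [BL], an $\epsilon$-interleaving gives a partial matching of bars in each degree. Matched endpoints differ by at most $\epsilon$, and unmatched bars have length at most $2\epsilon$. Therefore
$$|\beta(P;H)-\beta(P;H')|\le2\big(N(H)+N(H')\big)\max|H-H'|.\tag{2}$$

Let $r_0$ and $r_1$ be the ranks of $d$ on the even and odd parts. In each parity, the multiset of filtration levels is the same for all bases adapted to the filtration. Comparing our basis with one made from the chords gives
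$$S(H):=\sum_x(-1)^{|x|}\mathfrak a(x)=\frac{\lambda(r_0-r_1)}q-\beta(P;H).$$
We also have $r_0+r_1+\dim HF^{\rm even}(P)=qN_0(H)$. Eliminating $r_1$ gives
$$2\lambda\,r(P;H)=\beta(P;H)+\big[S(H)+\lambda N_0(H)\big]-\frac\lambda q\dim HF^{\rm even}(P).$$
The bracket does not depend on $P$, and the last term does not depend on $H$. By (2), the difference $\Delta(H)=r(P;H)-r(P';H)$ therefore satisfies
$$|\Delta(H)-\Delta(H')|\le\frac2\lambda\big(N(H)+N(H')\big)\max|H-H'|.\tag{3}$$
But $\Delta$ takes values in $\frac1{qq'}\mathbb Z$. So $\Delta(H)=\Delta(H')$ whenever the right side of (3) is less than $1/qq'$.

Taking $H=H'$ proves independence of the almost complex structure.

Next, join two non-degenerate Hamiltonians by a generic path $H_t$. The pairs consisting of a parameter $t$ and a chord of $H_t$ form a compact 1-manifold, on which $t$ has finitely many critical points. Thus $H_t$ is non-degenerate for all but finitely many $t$, and $N(H_t)$ is bounded. Applying (3) to a fine enough subdivision shows that $\Delta$ agrees at the two ends.

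Finally, let $H$ be a small multiple of an extension of the Morse function that is constant along the fibres of a Weinstein neighbourhood. Then $N(H)=N(0)$, and (3) gives $\Delta(H)=\Delta(0)$. ∎

In particular, $L$ is non-displaceable as soon as two admissible pairs have different values of $r$ on the same pearl complex.

## 4. Proof of Theorem B

### Part 2

Let $k$ be the field of $V$. Put $v=\dim V$ and $e=\dim H^1(L;V)>0$.

**The pair $P=(k,V)$ is admissible.** There is a non-split extension $0\to V\to F\to k\to0$. Let $c$ be the scalar by which $w$ acts on the trivial module $k$. Since $w$ is central, $w-c$ is a module map $F\to V$. If it were non-zero on $V$, it would be invertible on $V$ by Schur's lemma, and its kernel would split the extension. So $w=c$ on $V$.

**The pearl complex of $P$ has many odd cocycles.** Since $V$ is non-trivial and irreducible, it has no invariants or coinvariants. Thus $H^0(L;V)=H^3(L;V)=0$. Recall that $\dim C^0=\dim C^3=v$.

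The Morse 1-cocycles form a space of dimension $v+e$. If $y$ is one of them, then $dy=\partial_1y$ lies in $C^0$, and $0=d^2y=\partial_0(dy)$. Since $\partial_0$ is injective on $C^0$, we get $dy=0$.

The space $d(C^2)$ also consists of odd cocycles, and it projects onto $\partial_0C^2=C^3$. Hence the odd cocycles have dimension at least $2v+e$. That is,
$$v\cdot r(P;0)+\dim HF^{\rm odd}(P)\ge2v+e.\tag{4}$$

**The trivial pair $P'=(\mathbb Q,\mathbb Q)$ has $r(P';0)=0$.** Since $L$ is a rational homology sphere, $\partial_0\colon C^1\to C^2$ is onto. So $C^{\rm even}=C^0+d(C^1)$, and $d$ kills both terms.

**Conclusion.** Let $H$ generate $\phi$. Theorem 3.1 gives
$$r(P;H)=r(P;0)+r(P';H)\ge r(P;0).$$
By (4), the odd cocycles of $C(k,V;H)$ have dimension at least $2v+e$. Hence there are at least $2+\lceil e/v\rceil$ odd chords. There are equally many even chords, because $HF(P')$ has Euler characteristic $0$. Distinct chords give distinct points of $L\cap\phi L$. This proves part 2.

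### Part 1

We use a standard fact about finite groups.

**Lemma 4.1.** *If a finite group $\Gamma$ is not nilpotent, then for some prime $p$ there is a non-trivial simple $\mathbb F_p\Gamma$-module $V$ with $H^1(\Gamma;V)\neq0$.*

*Proof.* Suppose that there is no such $V$ for a given $p$. Let $Q$ be the projective cover of the trivial module. Let $M\subset Q$ be minimal such that all composition factors of $Q/M$ are trivial.

If $M\ne0$, it has a simple quotient $V=M/M'$, which is non-trivial by minimality. Our assumption gives $\operatorname{Ext}^1(Q/M,V)=0$, so $V$ is a quotient of $Q$. This is impossible, because the only simple quotient of $Q$ is trivial.

Thus $M=0$, and $\Gamma$ acts on $Q$ through a $p$-group. The kernel of this action acts trivially on a non-zero projective module, so its order is prime to $p$. Hence $\Gamma$ has a normal $p$-complement. If this holds for every $p$, then $\Gamma$ is nilpotent. ∎

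Inflation is injective on $H^1$. So part 2 proves part 1 whenever $G$ has a non-nilpotent finite quotient.

**Infinite $G$.** By geometrisation and Agol's theorem, $G$ has a finite-index subgroup surjecting onto $\mathbb Z$ (see [A], [AFW]). Choose a prime $p$ not dividing $|H_1(L;\mathbb Z)|$. Then $G$ has a finite quotient of order divisible by $p$. This quotient is not nilpotent, since otherwise it would surject onto $\mathbb Z/p$.

**Finite $G$.** By geometrisation, $L$ is a spherical space form. By [M, Theorem 2], $G$ is the product of a cyclic group with one of the following groups, the two factors having coprime orders:
$$1,\qquad Q_{8j},\qquad P_{48},\qquad P_{120},\qquad P'_{8\cdot3^j},\qquad \mathbb Z/m\rtimes\mathbb Z/2^j.\tag{5}$$
In the last group, $m\ge3$ is odd, $j\ge2$, and the generator acts by inversion. The abelianisations are, in order, $1$, $(\mathbb Z/2)^2$, $\mathbb Z/2$, $1$, $\mathbb Z/3^j$ and $\mathbb Z/2^j$.

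It remains to treat the nilpotent non-cyclic groups in this list. Each is the product of a generalised quaternion 2-group and a cyclic group of odd order. For these groups, $H^*(L;\mathbb F_2)$ has dimension 6 and is generated by $H^1$ [AM, Chapter IV].

Let $\varphi\in\operatorname{Hom}(G,\mathbb F_2)$. It vanishes on the centre of $G$, and every non-central conjugacy class has even size. Since $n_g$ is a class function, $\sum n_g\varphi(g)=0$. So Lemma 2.1 applies with $\rho$ trivial, and all differentials of the spectral sequence vanish on $\varphi$. By multiplicativity the spectral sequence degenerates. Thus $\dim HF(\mathbb F_2,\mathbb F_2)=6$, which gives the bound. ∎

## 5. Proof of Theorem A

Let $L\subset\mathbb{CP}^3$ have finite fundamental group $G$. By geometrisation it is a spherical space form. Write $k=\overline{\mathbb F}_2$.

### 5.1 The Maslov character

Every loop in $L$ bounds a disc $u$ in $\mathbb{CP}^3$. Its Maslov index is even and well defined modulo 8. This gives a homomorphism
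$$\chi\colon G\to\mathbb Z/4,\qquad\chi(\partial u)=\mu(u)/2 .$$
By definition, $w$ is supported on $\chi^{-1}(1)$.

Normalise $[\omega]=h$, so that $\omega(u)=\mu(u)/8$. Then the flat bundle $\mathcal O(1)|_L$ has holonomy $i^{\pm\chi}$.

If $\chi=0$, then $w=0$ and $d=\partial_0$. So $HF(\mathbb Q,\mathbb Q)\ne0$, contradicting (1).

If $\chi$ has order 2, the minimal Maslov number is 4. Then $G=\mathbb Z/2$ by [KS, Theorem 1], and we are in case (a). Here $w=0$, and the pearl complex over $\mathbb F_2$ is $\mathbb Z/4$-graded with $d=\partial_0+\partial_2$. Thus $HF^1$ and $HF^2$ are one-dimensional. Since $h$ acts invertibly with degree 2, we get $\dim HF(W,W)=4$.

From now on $\chi$ is onto. By (5), either $G$ is cyclic of order divisible by 4, or
$$G=\langle a,b\mid a^m=b^{4n}=1,\ bab^{-1}=a^{-1}\rangle,\qquad m\ge3\text{ odd},\quad\gcd(m,n)=1.\tag{6}$$
We treat (6) in §§5.2–5.4 and the cyclic case in §5.6.

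### 5.2 Induced local systems are unobstructed

In (6), $\chi(a)=0$ and $\chi(b)$ is odd. The elements with even $\chi$ form the subgroup $G'=\langle a\rangle\times\langle b^2\rangle$, which is cyclic of order $2mn$. Let $L'\to L$ be the corresponding double cover. It is a lens space. The holonomy of $\mathcal O(1)$ on $L'$ is $\pm1$, so
$$2h|_{L'}=0\quad\text{in }H^2(L';\mathbb Z).\tag{7}$$

If $g\notin G'$, then $aga^{-1}=a^2g$. Since $m$ is odd, the whole coset $\langle a\rangle g$ lies in one conjugacy class. As $w$ is central and supported outside $G'$, it follows that
$$w\in(1+a+\dots+a^{m-1})\,\mathbb ZG .$$

Let $R$ be an integral domain and $\psi\colon G'\to R^\times$ a character. Let $\operatorname{Ind}\psi$ be the induced rank 2 local system on $L$. The element $a$ acts on it by $\operatorname{diag}(\psi(a),\psi(a)^{-1})$. Hence
$$\psi(a)\ne1\quad\Longrightarrow\quad w=0\text{ on }\operatorname{Ind}\psi.\tag{8}$$

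Write $\psi^b(g)=\psi(bgb^{-1})$. Splitting matrices into diagonal and off-diagonal parts gives
$$\operatorname{Hom}(\operatorname{Ind}\psi,\operatorname{Ind}\psi')=\operatorname{Ind}(\psi'/\psi)\oplus\operatorname{Ind}(\psi'/\psi^b).\tag{9}$$

For any character $\eta$ we have $H^*(L;\operatorname{Ind}\eta)=H^*(L';\eta)$. If $\eta\ne1$, the standard cell structure of a lens space computes this from the complex
$$R\xrightarrow{\ \eta(g)-1\ }R\xrightarrow{\ 0\ }R\xrightarrow{\ \eta(g')-1\ }R,\tag{10}$$
where $g$ and $g'$ are generators of $G'$. This cohomology lies in odd degrees only.

### 5.3 Odd primes: $m=3$ and $n$ is a power of 2

Suppose otherwise. Then there is an odd prime $p$ such that either $p\mid n$, or $p\mid m$ and $m\ge5$. Let $R=\mathbb Z[\frac12,e^{2\pi i/|G|}]$, and let $\theta$ be a character of $G'$ of order $p$.

Choose a character $\psi$ of $G'$ such that $z=\psi(a)$ satisfies
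$$z\ne1,\qquad z\theta(a)\ne1,\qquad z^2\theta(a)\ne1.$$
This is possible. If $p\mid n$, then $\theta(a)=1$, and any $m$-th root of unity $z\neq1$ works. If $m\ge5$, each condition excludes just one $m$-th root of unity.

Put $A=\operatorname{Ind}\psi$ and $B=\operatorname{Ind}(\psi\theta)$. By (8), $w$ acts as zero on both.

The two characters on the right of (9) are $\theta$ and $\psi\theta/\psi^b$. Both are non-trivial, since the second sends $a$ to $z^2\theta(a)$. By (10), $H^*(L;\operatorname{Hom}(A,B))$ lies in odd degrees. It contains $R/(e^{2\pi i/p}-1)$, which is non-zero because $p$ is odd.

All differentials of the spectral sequence change parity, so they vanish. Thus $HF(A,B)\ne0$, contradicting (1).

### 5.4 The prime 2: $n=1$

This step adapts the periodicity argument of [BC] and [KS] to a rank 2 system.

Let $\zeta$ be a primitive cube root of unity. Let $R$ be either the 2-adic ring $\mathbb Z_2[\zeta]$ or its residue field $\mathbb F_4$. Define $\psi(a)=\zeta$ and $\psi(b^2)=1$, and put $E=\operatorname{Ind}\psi$. By (8), $w=0$ on $E$.

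Write (9) as $\operatorname{End}E=\mathcal D\oplus\mathcal N$, with $\mathcal D$ diagonal and $\mathcal N$ off-diagonal. Then
$$H^*(L;\mathcal D)=H^*(L';R),\qquad H^*(L;\mathcal N)=0.$$
The second equality follows from (10), because $\psi/\psi^b$ has order 3 and $\zeta-1$ is a unit.

Grade $C(E,E)$ by $\mathbb Z/4$ as follows. At a critical point of index $i$, put $\mathcal D$ in degree $i$ and $\mathcal N$ in degree $i+2$.

Monodromy around the boundary of a disc of Maslov index $2j$ exchanges the two lines of $E$ exactly when $j$ is odd. So $\partial_j$ and $h_j$ exchange $\mathcal D$ and $\mathcal N$ for odd $j$, and preserve them for even $j$. Therefore $d$ has degree 1 and $h$ has degree 2 in this grading.

The spectral sequence starts from $H^*(L';R)$, with $H^i$ in degree $i$ modulo 4. Its first differential lowers $i$ by 1 but must have degree $+1$ modulo 4, so it vanishes. The only other possible differential maps $H^3$ to $H^0$. Taking leading terms thus gives isomorphisms
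$$HF^1(E,E)\cong H^1(L';R),\qquad HF^2(E,E)\cong H^2(L';R)=R/6nR.\tag{11}$$

First take $R=\mathbb Z_2[\zeta]$. Under (11), the class $h\cdot1$ corresponds to $h|_{L'}$, so it is killed by 2 by (7). Since $h$ acts invertibly, the unit is killed by 2, and hence so is the whole ring $HF(E,E)$. In particular 2 kills $R/6nR$, so $n$ is odd. By §5.3, $n=1$.

Thus $G=\mathbb Z/3\rtimes\mathbb Z/4$. This group has a unique fixed-point-free real representation of dimension 4. So $L$ is diffeomorphic to $L_\Delta$, and we are in case (b).

Now take $R=\mathbb F_4$, so that $E=W\otimes\mathbb F_4$. Both groups in (11) are one-dimensional. The action of $h$ identifies them with $HF^3$ and $HF^0$. Hence
$$m_0(W)=0,\qquad\dim HF(W,W)=4.$$
For the standard embedding, this agrees with the computer calculation in [K1].

### 5.5 Objects with four-dimensional Floer cohomology

Let $\mathcal F$ be the $\mathbb Z/2$-graded Fukaya category over $k$ whose objects are oriented monotone Lagrangians in $\mathbb{CP}^3$ with local systems satisfying $m_0=0$.

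**Proposition 5.1.** *All objects $K$ of $\mathcal F$ with $\dim HF(K,K)=4$ are isomorphic. For such $K$, the ring $HF(K,K)$ contains an invertible odd element.*

*Proof.* We use three known results.

* The standard $\mathbb{RP}^3$ split-generates $\mathcal F$. Indeed, its closed–open map is injective in characteristic 2 [T, Proposition 1.1], and Abouzaid's generation criterion holds for local systems of any finite rank [K1, §3]. The proof there is written over $\mathbb F_2$ and is unchanged over $k$ and with $\mathbb Z/2$-gradings.
* The Clifford torus with trivial local system split-generates $\mathbb{RP}^3$ over $k$ [EL2, Corollary 1.3.1].
* The category split-generated by a monotone torus at an isolated critical point of its potential is the category of matrix factorisations of the potential, minus its critical value, over the completed local ring ([S2], [S3]).

So $\mathcal F$ embeds fully faithfully in the matrix factorisations of
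$$U=x+y+z+\frac1{xyz}$$
over the completion at $(1,1,1)$.

Since 3 is invertible, we may use formal coordinates $\tau,\xi,\eta$ near 1, with $x=\tau\xi$, $y=\tau\eta$ and $z=\tau/(\xi\eta)$. In characteristic 2,
$$U=\tau\Big(\xi+\eta+\frac1{\xi\eta}-3\Big)+\tau^{-3}(\tau+1)^4 .$$
The bracket starts with the quadratic form $(\xi-1)^2+(\xi-1)(\eta-1)+(\eta-1)^2$. Over $k$, this form is a product of two independent linear forms. The bracket therefore factors as a product of two formal coordinates. After absorbing $\tau$ into one of them, we have
$$U=uv+f(s),\qquad s=\tau+1,\qquad f=(\text{unit})\cdot s^4 .$$

Knörrer periodicity for the term $uv$ holds in every characteristic [So]. So it suffices to consider matrix factorisations of $f$ over $k[[s]]$.

By Smith normal form, every object is a direct sum of copies of the factorisations $M_i=(s^i,f/s^i)$, for $i=1,2,3$. They satisfy
$$M_i[1]\cong M_{4-i},\qquad\dim\operatorname{Hom}^*(M_i,M_j)=2\min(i,j,4-i,4-j).$$
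Hence the endomorphism ring of $\bigoplus M_i^{\oplus n_i}$ has dimension
$$2(n_1+n_2+n_3)^2+2n_2^2 .$$
This equals 4 only for $M_2$. The isomorphism $M_2\cong M_2[1]$ is the required odd element. ∎

Together with §§5.1 and 5.4, this proves all the assertions about cases (a) and (b).

### 5.6 Lens spaces

Suppose that $G$ is cyclic and $\chi$ is onto. We must show that $w$ is a unit of $\mathbb F_2G$. If it is not, there is a character $\rho\colon G\to k^\times$ with $\rho(w)=0$. We derive a contradiction.

**An odd class with square zero.** Let $g$ act on $B=k[\varepsilon]/(\varepsilon^3)$ by $\rho(g)(1+\varepsilon)^{\chi(g)}$. This is well defined because $(1+\varepsilon)^4=1$. Since $w$ is supported on $\chi^{-1}(1)$, it acts on $B$ by $\rho(w)(1+\varepsilon)=0$.

So $C(\rho,B)$ is a complex. Write its differential as $d+\varepsilon d'+\varepsilon^2d''$. Then $d'$ is a chain map of $C(\rho,\rho)$, and
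$$d'^2=dd''+d''d .$$
The induced map $\delta$ on $HF(\rho,\rho)$ therefore has square zero.

The map $\delta$ is the connecting homomorphism of $0\to\rho\to B/\varepsilon^2B\to\rho\to0$. Hence it commutes with precomposition by elements of $HF(\rho,\rho)$. So $x=\delta(1)$ satisfies
$$x^2=\delta(x)=\delta^2(1)=0.$$
By Lemma 2.1, $x$ is represented by a Morse 1-cocycle in the class $\chi\bmod2$, which generates $H^1(L;k)$.

**The dimension is 4.** Use a Morse function with four critical points $e_0,\dots,e_3$. Lift $\rho$ to a character $\tilde\rho$ with values in the Witt vectors of $k$, which form a domain of characteristic zero. The pair $(\tilde\rho,\tilde\rho)$ is admissible because it has rank 1. In its pearl complex,
$$de_0=0,\qquad de_1=\pm|G|e_2+ce_0$$
for some $c$. So $d^2=0$ forces $de_2=0$. Reducing to $k$, we see that the generator $e_2$ of $H^2(L;k)$ is a cocycle in $C(\rho,\rho)$.

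By Poincaré duality, $H^1$ and $H^2$ generate the ring $H^*(L;k)$. The multiplicative spectral sequence therefore degenerates, and $HF(\rho,\rho)$ has basis
$$1,\quad x,\quad e_2,\quad xe_2 .$$

**Contradiction.** Left multiplication by the non-zero element $x$ kills both $x$ and $xe_2$. So no odd element is invertible, which contradicts Proposition 5.1.

Thus we are in case (c), and Theorem A is proved. ∎

## 6. Proof of Corollary C

The first equality follows from Theorem B and the existence of a Morse function with six critical points. Explicitly, one applies part 2 to the sign representation of $\mathbb Z/3\rtimes\mathbb Z/4$ over $\mathbb F_3$, for which $H^1$ is one-dimensional.

For the second equality, the intersection is non-empty by Theorem A (or [K1]). Its cardinality is even, since $H_3(\mathbb{CP}^3;\mathbb F_2)=0$. It remains to realise the value 2.

The Chiang Lagrangian is the zero set of the moment map of $SU(2)$ acting on $\mathbb P(\operatorname{Sym}^3\mathbb C^2)$ [C]. In an orthonormal weight basis, its equations are
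$$\mu_1=3|z_0|^2+|z_1|^2-|z_2|^2-3|z_3|^2=0,\qquad \mu_2=\sqrt3\,z_0\bar z_1+2z_1\bar z_2+\sqrt3\,z_2\bar z_3=0 .$$

The real subspace
$$\Lambda=\{(u,\,z,\,iv,\,\bar z):u,v\in\mathbb R,\ z\in\mathbb C\}\subset\mathbb C^4$$
is Lagrangian. Its projectivisation is therefore a unitary, hence Hamiltonian, image of $\mathbb{RP}^3$. On $\Lambda$,
$$\mu_1=3u^2-v^2-2|z|^2,\qquad\mu_2=\sqrt3\,u\bar z-i(2-\sqrt3)\,vz .$$
If $z\ne0$, then $\mu_2=0$ forces $3u^2=(2-\sqrt3)^2v^2\le v^2$, and so $\mu_1<0$. The intersection therefore consists of the two points $z=0$, $v=\pm\sqrt3\,u$.

Work in the chart $u=1$. At these two points, the derivative of $(\mu_1,\mu_2)$ with respect to $(v,z)$ is block diagonal. Its first block is $-2v\neq0$. Its second block is
$$z\mapsto\sqrt3\big(\bar z\mp i(2-\sqrt3)z\big),$$
which is invertible because $2-\sqrt3\ne1$. So both intersection points are transverse. ∎
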